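\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\begin{document}

\begin{center}
{\Large\bf Projective reduction of the elliptic Painlev\'e system of type $E_8^{(1)}$ and its characterization by factorization}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the reduction of the elliptic Painlev\'e equation to its symmetric form. We factorize the elliptic hypergeometric operator into operators with half the step, and write the hypergeometric solutions of every level as asymmetric determinants. We then prove a converse. Outside an explicit set of resonant parameters, the operator factorizes with a fractional step if and only if the step is one half and the parameters are those of a projective reduction. For the $q$-Painlev\'e III equation the converse holds for all parameters.
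\end{abstract}

\section{Introduction}

Many discrete Painlev\'e equations come in two forms: a pair of first-order equations, and a single second-order equation obtained by specializing the parameters. An example is the $q$-Painlev\'e III equation
\begin{equation}\label{qp3}
g_{n+1}g_n=\frac{\kappa}{f_n}\,\frac{1+z_nf_n}{z_n+f_n},\qquad
f_{n+1}f_n=\frac{\kappa}{g_{n+1}}\,\frac{1+az_ng_{n+1}}{az_n+g_{n+1}},
\end{equation}
where $z_n=z_0q^{n/2}$. For $a=q^{1/4}$ the sequence $X_{2n}=f_n$, $X_{2n-1}=g_n$ obeys a single equation, the $q$-Painlev\'e II equation. Kajiwara, Nakazono and Tsuda \cite{KNT} showed that its time evolution is an element of the affine Weyl group of type $(A_2+A_1)^{(1)}$ which acts as a translation only on a subspace of the parameters. They named this construction \emph{projective reduction}, and found the following effect on the hypergeometric solutions. (Our $q$ is their $q^2$.)

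\begin{proposition}[\cite{KNT}]\label{prop:KNT}
The hypergeometric solutions to \eqref{qp3} are built from functions of $t=z_n^2$ annihilated by
\begin{equation}\label{L0}
L_0=T+(t-1-b)+bT^{-1},\qquad T:t\mapsto qt,
\end{equation}
where $b\in a^{-2}q^{\Z}$. Let $b=\eta$, $\eta^2=q$ and $R:t\mapsto\eta t$. The substitution $T=-tR^2$ turns $L_0$ into
\begin{equation}\label{fact0}
-t\,(R+1+\eta t^{-1}R^{-1})(R-1+\eta t^{-1}R^{-1}).
\end{equation}
\end{proposition}

With this factorization and the $\tau$ functions, they accounted for two features of the solutions to the reduced equation:
\begin{itemize}
\item[(i)] they involve a hypergeometric function with a different base;
\item[(ii)] they are determinants whose entries shift by two units in one direction and by one unit in the other.
\end{itemize}

Kajiwara and Nakazono \cite{KN} later constructed the simplest hypergeometric solutions to the symmetric $q$-Painlev\'e equations up to type $E_8^{(1)}$. For the geometry of projective reductions see, for example, \cite{AHJN,DFS}. To our knowledge two questions have remained open. The first is whether the factorization, (i) and (ii) persist for the elliptic equation at the top of Sakai's classification \cite{Sakai}. The second is whether projective reduction is the \emph{only} source of such a factorization.

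The purpose of this paper is to answer both. To state the second precisely, let $L$ be a second-order operator in $T$ with coefficients in a field $K$ of functions of $t$. Let $\eta^h=q$ with $h\ge2$, and $R:t\mapsto\eta t$. We say that $L$ \emph{factorizes with step $\eta$} if, for some $\chi\in K^\times$, the substitution $T=\chi R^h$ makes $L$ right divisible in $K[R^{\pm1}]$ by an operator $R+\beta_0+\beta_1R^{-1}$ with $\beta_1\ne0$. The factor $\chi$ allows a change of gauge, as in \eqref{fact0}.

Theorems \ref{thm:half} and \ref{thm:det}, with Proposition \ref{prop:base}, answer the first question. The main result is Theorem \ref{thm:main}. Under two explicit non-resonance conditions, it shows that the elliptic hypergeometric operator factorizes exactly when $h=2$ and the parameters are those of a projective reduction. Theorem \ref{thm:q} proves the corresponding statement for $L_0$ with no condition on $b$, so Proposition \ref{prop:KNT} becomes an equivalence.

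The plan is as follows. Section 2 reviews the elliptic Painlev\'e equation and its hypergeometric solutions. Section 3 carries out the reduction and states the converse theorems, which are proved in Appendices A and B. Section 4 discusses other directions of the lattice.

\medskip
\noindent\emph{Note.} We put $e(\zeta)=e^{2\pi i\zeta}$ and
\[
p=e(\varpi),\qquad q=e(\delta),\qquad r=e(\delta/2),\qquad \rho=e(\delta/4).
\]
We assume $|p|,|q|<1$ and $q^n\notin p^{\Z}$ for $n\ne0$. We use
\begin{gather*}
\theta(z)=(z;p)_\infty(p/z;p)_\infty,\qquad
\theta(z|s)_k=\prod_{i=0}^{k-1}\theta(s^iz),\qquad
[\zeta]=e(-\zeta/2)\,\theta(e(\zeta)),\\
\Gamma_s(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}s^{j+1}/z}{1-p^is^jz},\qquad
\Gamma^+(z)=\prod_{i,j,k\ge0}(1-p^iq^{j+k}z)(1-p^{i+1}q^{j+k+2}/z).
\end{gather*}
Several arguments or a double sign denote a product, as in $\theta(az^{\pm})=\theta(az,a/z)=\theta(az)\theta(a/z)$. We have
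\begin{gather*}
\theta(p/z)=\theta(z)=-z\theta(1/z),\qquad
\Gamma_s(sz)=\theta(z)\Gamma_s(z),\qquad \Gamma_s(z,ps/z)=1,\\
\Gamma_r(z)=\Gamma_q(z,rz),\qquad
\Gamma_q(z^2)=\Gamma_r(z,-z,p^{1/2}z,-p^{1/2}z).
\end{gather*}

\section{The elliptic Painlev\'e equation}

\subsection{Bilinear form}

We follow \cite{ORG,Noumi}. Let $e_0,\dots,e_7$ be the standard orthonormal basis of $\C^8$ and $\phi=\frac12\sum e_k$. The root lattices of types $E_8$ and $E_7$ are
\[
P=\{\beta\in\Z^8\cup(\phi+\Z^8):(\phi|\beta)\in\Z\},\qquad Q=P\cap\phi^\perp .
\]
A \emph{frame} is a set $\Lambda=\{\pm\lambda_0,\dots,\pm\lambda_7\}$ with the $\lambda_i$ orthonormal and all $\lambda_i\pm\lambda_j$ in $P$. A $\tau$ function is a function on a $P\delta$-stable subset of $\C^8$ such that, for every frame and all distinct $i,j,k$,
\begin{equation}\label{hirota}
[(\lambda_j\pm\lambda_k|y)]\,\tau(y\pm\lambda_i\delta)+(\text{cyclic in }i,j,k)=0 .
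\end{equation}
For generic $y$, this says that the eight products $\tau(y\pm\lambda_i\delta)$ are proportional to $[X\pm(\lambda_i|y)]$ for some $X=X(y;\Lambda)$. Unless all the products vanish, $X$ is unique up to sign and periods.

Let $v=e_6-e_7$, and let $w$ be the permutation $(01)(23)(45)$. We fix the frame $\Lambda$ with
\begin{align*}
\lambda_0&=\tfrac12(-e_0-e_2-e_4+e_6),&
\lambda_1&=\tfrac12(-e_0+e_2+e_4+e_6),\\
\lambda_2&=\tfrac12(e_0-e_2+e_4+e_6),&
\lambda_3&=\tfrac12(e_0+e_2-e_4+e_6),
\end{align*}
and $\lambda_{i+4}=\frac12v-w\lambda_i$. Then $\Lambda'=\{\pm(\frac12v-\lambda_i)\}$ equals $w\Lambda$. The unknowns of the elliptic Painlev\'e equation are
\begin{equation}\label{fg}
f(y)=X(y;\Lambda),\qquad g(y)=X(y+\tfrac12v\delta;\Lambda'),
\end{equation}
and its time evolution is $T:y\mapsto y+v\delta$. See \cite{ORG,KNY} for the equation in terms of $f$ and $g$. We work with the form \eqref{hirota}.

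\subsection{Hypergeometric solutions}

Put $d\mu_s(z)=(p;p)_\infty(s;s)_\infty\,dz/(4\pi i\,z\,\Gamma_s(z^{\pm2}))$. For $u=(u_0,\dots,u_7)$ define
\begin{align*}
V_s(u)&=\oint\prod_{k=0}^7\Gamma_s(u_kz^\pm)\,d\mu_s(z),\\
I_N(u)&=\frac1{N!}\oint\prod_{i<j}\theta(z_i^\pm z_j^\pm)\prod_{i=1}^N\Bigl(\prod_{k=0}^7\Gamma_q(u_kz_i^\pm)\Bigr)d\mu_q(z_i).
\end{align*}
The contours are unit circles when all $|u_k|<1$, and the integrals are continued meromorphically. We write $V=V_q=I_1$ and $I_0=1$.

\begin{proposition}[\cite{Rains:rec,Noumi}]\label{prop:tau}
Let $u_k=e(x_k)$. On the hyperplane $(\phi|x)=\varpi+N\delta$, $N\in\Z$, put $\tau(x)=0$ for $N<0$, and
\[
\tau(x)=p^{\binom N2}e\Bigl(-\frac{N(x|x)}{2\delta}\Bigr)
\prod_{k<l}\Gamma^+(q^{1-N}u_ku_l)\;I_N(q^{(1-N)/2}u)
\]
for $N\ge0$. Then $\tau$ satisfies \eqref{hirota} and is invariant under $W(E_7)$.
\end{proposition}

\begin{proposition}[Spiridonov; see \cite{Spi}]\label{prop:spi}
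\emph{(a)} If $u_0\cdots u_5=ps$, then
\begin{equation}\label{beta}
\oint\prod_{k=0}^5\Gamma_s(u_kz^\pm)\,d\mu_s(z)=\prod_{k<l}\Gamma_s(u_ku_l).
\end{equation}
\emph{(b)} If $u_0\cdots u_7=p^2q^2$ and $\varepsilon^2=pq/(u_0u_1u_2u_3)$, then
\begin{equation}\label{E7}
V(u)=\prod_{0\le k<l\le3}\Gamma_q(u_ku_l,u_{k+4}u_{l+4})\;
V(\varepsilon u_0,\dots,\varepsilon u_3,u_4/\varepsilon,\dots,u_7/\varepsilon).
\end{equation}
\emph{(c)} If $u_0\cdots u_7=p^2q$, then
\begin{equation}\label{contig}
u_k\,\theta(u_ju_k^\pm)\,V(u)\big|_{u_i\to qu_i}+(\text{cyclic in }i,j,k)=0 .
\end{equation}
\emph{(d)} Let $u_0\cdots u_7=p^2q^2$, $u_6=dt$ and $u_7=d/t$. Then $V(u)/\Gamma_q(u_6u_0^\pm,u_7u_0^\pm)$ is annihilated by the elliptic hypergeometric operator
\begin{gather}
L=\cA(t)(T-1)+\cA(1/t)(T^{-1}-1)+1,\label{L}\\
\cA(t)=\frac{\theta\bigl(u_6/(qu_0),\,u_0u_6,\,u_0/u_6\bigr)}{\theta\bigl(t^2,\,1/(qt^2),\,d^2/q\bigr)}
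\prod_{k=1}^5\frac{\theta(u_7u_k/q)}{\theta(u_0u_k)},\notag
\end{gather}
and $\cA(pt)=\cA(t)$.
\end{proposition}

\section{Projective reduction to the symmetric form}

\subsection{The half-step}

Consider the element
\[
R:x\mapsto wx+\gamma\delta,\qquad \gamma=\tfrac12(-1,1,-1,1,-1,1,1,-1)\in Q,
\]
of the affine Weyl group. Since $\gamma+w\gamma=v$, we have $R^2=T$. On the subspace
\begin{equation}\label{locus}
x_1-x_0=x_3-x_2=x_5-x_4=\delta/2
\end{equation}
it acts as the translation by $\frac12v\delta$.

Suppose that $\tau$ is $w$-invariant and $wy=y$. Since $\Lambda'=w\Lambda$, \eqref{fg} gives $g(y)=f(y+\frac12v\delta)$. So $f$ and $g$ merge into the single sequence $X_k=f(y+\frac k2v\delta)$. This is the \emph{symmetric} elliptic Painlev\'e equation.

The sixteen points $y\pm\lambda_i\delta$ lie on \eqref{locus} up to the transpositions $(01)$, $(23)$, $(45)$. Proposition \ref{prop:tau} therefore gives solutions to the symmetric equation in terms of the integrals $I_N$ at
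\begin{equation}\label{u}
u=(a_1,ra_1,a_2,ra_2,a_3,ra_3,dt,d/t),\qquad a_1a_2a_3d=p\rho\,q^{1-N}.
\end{equation}
Here $R$ acts by $t\mapsto rt$.

\subsection{Hypergeometric functions}

Let $G(t)=G(t;a_1,a_2,a_3)$ be $V(u)$ at \eqref{u} with $N=1$. Put $c_i=a_id/\rho$, so that $c_1=p/(a_2a_3)$ and so on. Define
\[
\cD=\alpha(t)R+\alpha(1/t)R^{-1},\qquad
\alpha(t)=\frac{\theta(t/\rho)}{\theta(t^2)}\prod_{i=1}^3\frac{\theta\bigl(c_i/(\rho t)\bigr)}{\theta(c_i)} .
\]

\begin{theorem}\label{thm:half}
The function $G$ satisfies
\begin{equation}\label{three}
G(t)=\alpha(t)\,G(rt)+\alpha(1/t)\,G(t/r).
\end{equation}
At \eqref{u} with $N=1$, the operator $L$, conjugated so as to act on $V$, equals a function of $t$ times
\begin{equation}\label{fact}
\cD^2-1=(\cD+1)(\cD-1).
\end{equation}
\end{theorem}

\begin{proof}
Let $\varepsilon^2=p/(a_1a_2d^2)$, and put
\[
z_0=a_3/(r\varepsilon),\qquad z_1=\varepsilon dt,\qquad z_2=\varepsilon d/t .
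\]
Let $V^{(j)}$ be the value of $V$ at
\[
(\varepsilon ra_1,\ \varepsilon ra_2,\ a_1/\varepsilon,\ a_2/\varepsilon,\ a_3/\varepsilon,\ z_0,\ z_1,\ z_2)
\]
with $z_j$ replaced by $qz_j$.

Apply \eqref{E7} to $G(t)$, taking $ra_1,ra_2,u_6,u_7$ as the first four parameters. Apply it to $G(rt)$ and $G(t/r)$, taking $a_1,a_2,u_6,u_7$ instead; the multiplier is then $r\varepsilon$. We obtain
\[
G(t)=C_0V^{(0)},\qquad G(rt)=C_1V^{(1)},\qquad G(t/r)=C_2V^{(2)} .
\]
Apart from the common factor $\Gamma_q(a_1a_2,qa_1a_2,d^2,ra_3^2,ra_1a_3,ra_2a_3)$,
\[
C_0=\prod_{i=1,2}\Gamma_q\Bigl(ra_idt,\frac{ra_id}{t},a_ia_3\Bigr),\qquad
C_1=\prod_{i=1,2}\Gamma_q\Bigl(ra_idt,\frac{a_id}{rt},qa_ia_3\Bigr),
\]
and $C_2(t)=C_1(1/t)$. Hence $C_0/C_1=\prod_{i=1,2}\theta(c_i/(\rho t))/\theta(c_i)$.

Next, $z_1=\rho tz_0$, $z_2=\rho z_0/t$ and $z_1z_2=c_3$. So \eqref{contig} reads
\[
V^{(0)}=\frac{\theta\bigl(t/\rho,\,c_3/(\rho t)\bigr)}{\theta(t^2,c_3)}V^{(1)}
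+\frac{\theta\bigl(1/(\rho t),\,c_3t/\rho\bigr)}{\theta(t^{-2},c_3)}V^{(2)} .
\]
Multiplying by $C_0$ gives \eqref{three}.

Both $\cD^2-1$ and the conjugate of $L$ are combinations of $T,1,T^{-1}$, and both are invariant under $t\mapsto1/t$. In each, the coefficient of $T$ is
\[
\frac{t}{\theta(t^2,qt^2)}\prod_{k=0}^5\theta(u_ku_7/q)
\]
times a function invariant under $t\mapsto1/t$. So their outer coefficients are proportional. Both annihilate $G$, which is not identically zero because \eqref{beta} evaluates it at $d^2=pq$. Hence the two operators are proportional.
\end{proof}

Feature (i) takes the following form.

\begin{proposition}\label{prop:base}
With $g^2=\rho/t$,
\[
G(t)=\frac{\Gamma_r(g^2)}{\Gamma_q(g^4)}\prod_{i=1}^3\frac{\Gamma_r(c_ig^2)}{\Gamma_r(rc_i)}\;
V_r\Bigl(g,-g,p^{1/2}g,-p^{1/2}g,\frac dg,\frac{\rho a_1}g,\frac{\rho a_2}g,\frac{\rho a_3}g\Bigr).
\]
\end{proposition}

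Quadratic transformations of this kind, and their proof by a double integral, are due to Rains \cite{Rains:Lit}; see also \cite{vdB}. We do not claim the identity as new, and prove it in the form needed here.

\begin{proof}
Put $\omega=g/\rho$. Integrate
\[
\Gamma_r(\omega x^\pm z^\pm)\,
\Gamma_q\Bigl(dtz^\pm,\frac{prt}{d}z^\pm\Bigr)\,
\Gamma_r\Bigl(\frac{d}{\omega t}x^\pm\Bigr)\prod_{i=1}^3\Gamma_r\Bigl(\frac{a_i}\omega x^\pm\Bigr)
\]
against $d\mu_r(x)\,d\mu_q(z)$. Unit circles can be used when $|t|$ is slightly larger than $|\rho|^{-1}$, $|d|$ is slightly smaller than $|t|^{-1}$, and all $|a_i|$ are near $|p|^{1/3}$.

Either integration can be done by \eqref{beta}. Integrating first in $x$ gives
\[
\Gamma_r(\omega^2)\prod_{i=1}^3\frac{\Gamma_r(rc_i)}{\Gamma_r(c_ig^2)}\;G(t).
\]
Integrating first in $z$ gives
\[
\frac{\Gamma_r(\omega^2,g^2)}{\Gamma_q(g^4)}
\oint\Gamma_q(g^2x^{\pm2})\,\Gamma_r\Bigl(\frac dgx^\pm\Bigr)\prod_{i=1}^3\Gamma_r\Bigl(\frac{\rho a_i}gx^\pm\Bigr)d\mu_r(x).
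\]
The last integral is the stated value of $V_r$. The general case follows by analytic continuation.
\end{proof}

Thus $G$ is also a hypergeometric function with base $r$. Each of the shifts
\begin{equation}\label{shifts}
t\mapsto rt,\qquad (a_1,a_2)\mapsto(ra_1,a_2/r)
\end{equation}
multiplies the arguments of $V_r$ by $r^\beta$ for a root $\beta\in Q$. They are therefore unit contiguity steps for that function.

\subsection{Determinant structure}

Put
\[
M_N(a,b|s)=\prod_{j,l\ge0,\ j+l\le N-2}as^j\,\theta\bigl(abs^{j+l},\,s^{l-j}b/a\bigr).
\]

\begin{theorem}\label{thm:det}
At the parameters \eqref{u},
\[
I_N(u)=\frac{\det\bigl(G(r^{2i-N+1}t;\ r^ja_1,\ r^{N-1-j}a_2,\ a_3)\bigr)_{i,j=0}^{N-1}}
{M_N(dt,d/t\,|\,r^2)\;M_N(a_1,a_2\,|\,r)} .
\]
\end{theorem}

\begin{proof}
We adapt the argument for generic parameters \cite{Rains:rec,Noumi} to two different bases. Let $\Delta(z)=\prod_{l<m}z_l^{-1}\theta(z_lz_m^\pm)$, so that $\Delta(z)^2=\prod_{l<m}\theta(z_l^\pm z_m^\pm)$. Warnaar's determinant \cite{War} is
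\begin{equation}\label{war}
\det\bigl(\theta(az_l^\pm|s)_j\,\theta(bz_l^\pm|s)_{N-1-j}\bigr)_{0\le j<N,\ 1\le l\le N}
=M_N(a,b|s)\,\Delta(z).
\end{equation}
The constant can be read off at $z_l=as^{l-1}$, where the matrix is triangular.

In $I_N$, rewrite one factor $\Delta(z)$ by \eqref{war} with $(a,b,s)=(dt,d/t,q)$, and the other with $(a,b,s)=(a_1,a_2,r)$. Andr\'eief's identity turns the integral into a determinant of single integrals. Their common weight is
\[
\Gamma_q(dtz^\pm,dt^{-1}z^\pm)\,\Gamma_r(a_1z^\pm,a_2z^\pm,a_3z^\pm).
\]
In the $(i,j)$ entry, the theta functions replace $dt$, $d/t$, $a_1$, $a_2$ by $q^idt$, $q^{N-1-i}d/t$, $r^ja_1$, $r^{N-1-j}a_2$. This gives the stated value of $G$.
\end{proof}

In terms of \eqref{shifts}, the entries move by two units from row to row and by one unit from column to column. This is feature (ii), for every $N$.

\subsection{Characterization by factorization}

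We now return to general parameters, and ask when a factorization exists at all.

\begin{theorem}\label{thm:q}
Let $b\ne0$ and $\eta^h=q$ with $h\ge2$. The operator \eqref{L0} factorizes with step $\eta$ over $\C(t)$ if and only if $h=2$ and $b\in\eta q^{\Z}$.
\end{theorem}

For the operator \eqref{L}, let $K$ be the function field of $E=\C^\times/p^{\Z}$. Put $\Omega=p^{\Z}q^{\Z}$ and $b_k=du_k$ for $0\le k\le5$. We assume:
\begin{itemize}
\item[(H1)] neither $d^2$ nor any $u_ku_l$ with $0\le k<l\le5$ lies in $\Omega$;
\item[(H2)] those $b_k$ with $b_k^2\in\Omega$ fall into at most three classes modulo $\Omega$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \emph{(H1)} and \emph{(H2)}, and let $\eta^h=q$ with $h\ge2$. The operator \eqref{L} factorizes with step $\eta$ over $K$ if and only if $h=2$ and the following holds. There are signs $\epsilon_0,\dots,\epsilon_5$ and a partition of $\{0,\dots,5\}$ into three pairs such that
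\begin{equation}\label{crit}
\epsilon_0\epsilon_1\cdots\epsilon_5=-1,\qquad
b_k^{\epsilon_k}b_l^{\epsilon_l}\in\eta\,\Omega\quad\text{for each pair }\{k,l\}.
\end{equation}
\end{theorem}

The two theorems are proved in Appendices A and B, respectively.

\begin{remark}
Condition \eqref{crit} is that of a projective reduction. The vectors $n_k=e_k+\frac12(e_6+e_7-\phi)$, $0\le k\le5$, are orthonormal and orthogonal to $v$. The three pairs give orthogonal roots $\gamma_i=\epsilon_kn_k+\epsilon_ln_l$ of $Q$. The sign condition says that $v+\gamma_1+\gamma_2+\gamma_3\in2Q$.

Write $\eta=e(\zeta)$ and $u_k=e(x_k)$, with $(\phi|x)=\varpi+\delta$. By \eqref{crit}, the product of the reflections in the $\gamma_i$ sends $x$ to $x+\zeta v$ modulo $Q\otimes(\Z+\Z\varpi+\Z\delta)$. Thus an element of the affine Weyl group acts as $t\mapsto\eta t$, up to periods. The parameters \eqref{u} have $\gamma_i=e_{2i-1}-e_{2i-2}$.
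\end{remark}

\begin{remark}
The sign condition cannot be seen from the positions of the singularities. Take generic parameters subject to $b_1=\eta b_0$, $b_3=\eta b_2$ and $b_4b_5=\eta$. The twelve classes $b_k^{\pm1}\Omega$ are permuted by $\eta$, just as they are at \eqref{u}. But here the product of the signs must be $+1$, so $L$ does not factorize.
\end{remark}

\section{Concluding remarks}

The mechanism found in \cite{KNT} is present at the top of Sakai's classification, and under (H1) and (H2) it accounts for every factorization of \eqref{L}. The restriction $h=2$ is special to the direction $v$, as we now show.

Let $x\mapsto\bar wx+\beta\delta$ have infinite order, where $\bar w\in W(E_7)$ and $\beta\in Q$. Its projective reduction is the translation by $\beta_0\delta$, where $\beta_0$ is the orthogonal projection of $\beta$ onto the fixed space of $\bar w$. Let $h$ be the least positive integer with $h\beta_0\in Q$.

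\begin{proposition}
The possible values of $h$ are $1,2,\dots,7,10,12,15$. For each value $h\ge2$ there is a projective reduction along which $V$ satisfies a three-term relation with step $\beta_0\delta$, with coefficients rational in theta functions and monomials.
\end{proposition}

\begin{proof}
Up to conjugacy, the fixed space of $\bar w$ is the orthogonal complement of a proper subset $J$ of the simple roots. Then $h$ is the order of $\beta-\beta_0$ in the weight lattice of $J$ modulo its root lattice. If $J$ has a component $A_6$ or $A_4$, then $J$ is $A_6$, $A_4$, $A_4+A_1$ or $A_4+A_2$, and $h$ divides $7$, $10$ or $15$. Otherwise $h$ divides $12$.

Conversely, let $\bar w$ be a product of disjoint cycles of lengths $k\ge2$ and $l$. Let $\beta=e_i-e_j$, with $i$ in the first cycle and $j$ in the second. The reduction requires two blocks of parameters
\[
a,\ q^{1/k}a,\ \dots,\ q^{(k-1)/k}a\qquad\text{and}\qquad
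b,\ q^{1/l}b,\ \dots,\ q^{(l-1)/l}b .
\]
Its step is $(a,b)\mapsto(q^{1/k}a,q^{-1/l}b)$, and $h=\operatorname{lcm}(k,l)$. The choices $(k,l)=(2,1),\dots,(7,1),(5,2),(4,3),(5,3)$ give all the values $h\ge2$.

Up to permutations, the forward step is $e_i-e_j$ and the backward step is $e_{j'}-e_{i'}$. Here $i'$ and $j'$ are the opposite ends of the blocks. Consider the triangles
\[
\{0,\ e_i-e_j,\ e_i-e_{i'}\},\qquad \{0,\ e_i-e_{i'},\ e_{j'}-e_{i'}\}.
\]
Up to translation, $W(E_7)$ is transitive on triangles whose sides are roots. So \eqref{E7} and \eqref{contig} give a linear relation for each triangle. Its coefficients are monomials times products of factors $\theta(q^nu_mu_{m'})^{\pm1}$ and $\theta(q^nu^\sigma)$, where $\sigma$ is a side. On our locus each argument is nonconstant or a nonintegral power of $q$, so no factor vanishes identically. Eliminating the value at $e_i-e_{i'}$ gives the required relation.
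\end{proof}

We have not proved a converse for these other directions, nor treated the parameters excluded by (H1) and (H2).

\appendix

\section{On the difference equation (\ref{L0})}

We begin with an observation used in both appendices. A second-order operator $L$ defines a birational map
\[
T:(t;\,U(t):U(qt))\mapsto(qt;\,U(qt):U(q^2t))
\]
of the product of the $t$-curve with $\PP^1$, where $U(q^2t)$ is computed from $LU=0$.

\begin{lemma}\label{lem:root}
Suppose that $T$ has no invariant section. Then $L$ factorizes with step $\eta$ if and only if $T=R^h$ for a birational map $R$ covering $t\mapsto\eta t$.
\end{lemma}

\begin{proof}
The module $M=K[T^{\pm1}]/K[T^{\pm1}]L$ is simple and has dimension two. Birational maps covering a shift correspond to semilinear automorphisms of $M$ modulo $K^\times$.

If $L'$ is a right factor as in the definition, then $1\mapsto1$ defines a homomorphism $M\to K[R^{\pm1}]/K[R^{\pm1}]L'$, where $T$ acts on the target as $\chi R^h$. It is nonzero, hence an isomorphism. This gives $R$.

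Conversely, lift $R$ to $M$, so that $T=\chi R^h$ for some $\chi$. No line is $R$-stable, so the annihilator of $1$ in $K[R^{\pm1}]$ is generated by an operator $R+\beta_0+\beta_1R^{-1}$ with $\beta_1\ne0$. This annihilator contains $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
For $y(t)=U(qt)/U(t)$, the equation $L_0U=0$ becomes
\begin{equation}\label{ric}
y(t)+t-1-b+b/y(t/q)=0 .
\end{equation}
A solution meromorphic at $0$ has $y(0)\in\{1,b\}$. A solution meromorphic at $\infty$ behaves like $-t$ or like $-b/(qt)$.

There is no rational solution. Indeed, let $y=s_1/s_0$ with coprime polynomials. The matrix of $T$ is polynomial with determinant $b$, so it preserves coprimality. Hence $s_1(t)$ is a constant multiple of $s_0(qt)$. Then $y(\infty)$ is finite and nonzero, which is impossible. So Lemma \ref{lem:root} applies.

A solution meromorphic at $0$ has the form $y=cF(qt)/F(t)$, with $c=y(0)$ and $F(0)=1$. Here $F$ satisfies
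\[
cF(qt)+(t-1-b)F(t)+bc^{-1}F(t/q)=0,
\]
so it is entire. At least one such solution exists: take for $c$ an element of $\{1,b\}$ of least modulus, and solve for the Taylor coefficients.

At $\infty$ there is exactly one solution that behaves like $-t$. It is $y_\infty=-tH(1/(qt))/H(1/t)$, where $H$ is the entire function with
\[
H(z/q)=(1-(1+b)z)H(z)-bqz^2H(qz),\qquad H(0)=1 .
\]
In either expression, a common zero of numerator and denominator in $\C^\times$ would propagate along a $q$-orbit, contradicting $F(0)=1$ or $H(0)=1$. So $y$ meets $y_\infty$ exactly at the zeros of
\[
W(t)=cF(qt)H(1/t)+tF(t)H(1/(qt)).
\]
This function is not identically zero, since $y$ is not rational. It satisfies $W(qt)=-b(ct)^{-1}W(t)$. It is therefore a theta function with base $q$ and zero set $bc^{-1}q^{\Z}$.

Suppose that $T=R^h$. The set of $t\in\C^\times$ at which $R$ degenerates is finite. It is $q$-invariant, because $R$ commutes with $T$ and $T$ is invertible over $\C^\times$. So it is empty.

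The map $R$ permutes the solutions meromorphic at $0$, and also those meromorphic at $\infty$. Differentiating $RT=TR$ along a solution shows that $R$ preserves the order at $\infty$ of the multiplier $b/y(t/q)^2$ of \eqref{ric}. This order distinguishes the two behaviours at $\infty$, so $R$ fixes $y_\infty$.

It follows that multiplication by $\eta$ preserves the set of $t$ at which $y_\infty$ meets a solution meromorphic at $0$. This set is $q^{\Z}$, $bq^{\Z}$ or their union. Since $\eta\notin q^{\Z}$, the two classes are exchanged. Thus $b\in\eta q^{\Z}$ and $\eta^2\in q^{\Z}$, which forces $h=2$.

Conversely, \eqref{fact0} settles the case $b=\eta$. The contiguity operator $1-bT^{-1}$ identifies the simple modules for $b$ and $qb$. This settles all $b\in\eta q^{\Z}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We describe a symmetric difference equation by two bundles on two quotients of $E$, with separate attention to the ramification points. This description, and the view of \eqref{L} as a rigid equation, are due to Rains \cite{Rains:Hit}; for related local data see \cite{HC}. The proof attaches an integer to such an equation. It equals $6$ for $L$, it is at least $6$ for every irreducible equation, and a factorization with $h\ge3$ would produce a smaller value.

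\subsection{Models and their distance}

By a \emph{map} we mean a birational self-map of $E\times\PP^1$ covering an automorphism of $E$. A \emph{reflection} is an involutive map covering some $t\mapsto c/t$.

For $s\in E$, the homothety classes of $\cO_s$-lattices in $K^2$ are the vertices of a tree \cite{Serre}. A \emph{model} $m$ is a choice of a vertex $m_s$ for each $s$, equal to the standard vertex for all but finitely many $s$. Equivalently, it is a vector bundle with generic fibre $K^2$, up to twisting by line bundles. Maps act on models and preserve distances. For two models put
\[
\Delta(m,m')=\sum_{s\in E}\operatorname{dist}(m_s,m'_s)\,[s].
\]
In this appendix $[s]$ denotes a point divisor.

Let $j$ be a reflection and $\pi:E\to E/j\cong\PP^1$. By Tsen's theorem, $j$ lifts to a semilinear involution of $K^2$. Call a model \emph{$j$-rational} if it is $\pi^*\cV$ for a bundle $\cV$ whose generic fibre is the fixed space of this lift. Then $\cV$ is determined up to a twist, so the parity of $\deg\cV$ is well defined.

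Let $s$ be one of the four fixed points of $j$ on $E$. A fixed vertex over $s$ is represented by a stable lattice, which has a basis of eigenvectors with eigenvalues $\pm1$. Call the vertex \emph{rational} if the two eigenvalues agree. The action on the residue fibre shows the following.
\begin{itemize}
\item All neighbours of a rational vertex are fixed and not rational.
\item A fixed vertex that is not rational has exactly two fixed neighbours. Both are rational, and they come from adjacent lattices on $\PP^1$.
\end{itemize}
By descent, $m$ is $j$-rational if and only if $jm=m$ and $m_s$ is rational at the four fixed points.

Now let $j,j'$ be reflections such that $\Phi=jj'$ covers a translation of infinite order. For any model $m$, the vertex $\Phi^{-n}m_{\Phi^ns}$ is eventually constant as $n\to\pm\infty$. The limits $m_s^\pm$ do not depend on $m$, and are the same for all positive powers of $\Phi$. Both $j$ and $j'$ exchange the families $m^+$ and $m^-$. Put
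\[
\nu(\Phi)=\sum_{s\in E/\langle\Phi\rangle}\operatorname{dist}(m_s^+,m_s^-).
\]
This sum is finite, and $\nu(\Phi^n)=n\,\nu(\Phi)$ for $n\ge1$. Call a fixed point $s$ of $j$ \emph{defective} if $m_s^+$ is not rational. Let $k(j)$ be the number of defective fixed points.

A \emph{pair} consists of a $j$-rational model $m=\pi^*\cV$ and a $j'$-rational model $m'=\pi'^*\cV'$. Let $n(j,j')$ be the least degree of $\Delta(m,m')$ over all pairs, and call a pair \emph{minimal} if it attains this degree.

\begin{lemma}\label{lem:count}
\emph{(a)} We have $n(j,j')=\frac12\nu(\Phi)+k(j)+k(j')$. If $m'$ is only required to be $j'$-invariant, the minimum is $\frac12\nu(\Phi)+k(j)$.

\emph{(b)} Let $x$ be a point of $\Delta$ for a minimal pair. There is a minimal pair in which one copy of $x$ is replaced by $jx$, the parity of $\deg\cV$ is changed, and $\cV'$ is unchanged. The same holds with $(j,\cV)$ and $(j',\cV')$ exchanged. Any two minimal pairs are connected by such moves.
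\end{lemma}

\begin{proof}
Join each $s\in E$ to $js$ and to $j's$ by edges. A component of this graph is one of two kinds. It is either a line, made of two $\Phi$-orbits, or a half-line, made of one $\Phi$-orbit and beginning with a loop at a fixed point of $j$ or $j'$.

Identify the trees along a component by means of $j$ and $j'$. A pair then assigns a vertex of one tree to each edge, and the vertex assigned to a loop is rational. The multiplicity of $\Delta$ at $s$ is the distance between the vertices assigned to the two edges at $s$. Far out, the sequence of vertices is constant and equal to $m^+$ or $m^-$. Conversely, such sequences define a pair if they are the standard ones on almost all components.

On a line, the least total distance is $\operatorname{dist}(m^+,m^-)$. It is attained exactly by the sequences that move monotonically along the geodesic.

On a half-line beginning at $s$, the sequence must move monotonically from a nearest rational vertex to $m_s^+$. If $s$ is not defective, the total distance is $0$. If $s$ is defective, the fixed vertex nearest to $m_s^+$ is the midpoint of the segment from $m_s^+$ to $m_s^-$. This midpoint is not rational, since rational vertices have only fixed neighbours. So there are two nearest rational vertices, at distance $\frac12\operatorname{dist}(m_s^+,m_s^-)+1$. If any fixed vertex is allowed, the $1$ disappears. Summing over the components proves (a).

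For (b), suppose first that $jx\ne x$. Move the vertex on the $j$-edge at $x$ one step towards the vertex on the other edge at $x$. If $jx=x$, exchange the two nearest rational vertices instead. In both cases the sequence stays monotone, $\Delta$ changes as stated, and $\cV$ undergoes one elementary modification.

These moves are reversible. They can collect all points of $\Delta$ on a component at one chosen point, which on a half-line we take to be the initial point. The sequence is then determined up to the choice of rational vertex, and a move changes that choice. So they connect all minimal pairs.
\end{proof}

For any pair, the identification of the generic fibres gives a nowhere vanishing homomorphism
\begin{equation}\label{B}
B:\pi'^*\cV'\to\pi^*\cV\otimes\cL,\qquad \operatorname{div}(\det B)=\Delta ,
\end{equation}
for some line bundle $\cL$ on $E$. In particular, $\deg\Delta=2(\deg\cL+\deg\cV-\deg\cV')$ is even. If $\beta B\alpha=0$ for nonzero homomorphisms $\alpha:\cO(a)\to\cV'$ and $\beta:\cV\to\cO(b)$, then the image of $\alpha$ is a section invariant under both $j$ and $j'$.

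\begin{lemma}\label{lem:six}
If $j$ and $j'$ have no common invariant section, then $n(j,j')\ge6$.
\end{lemma}

\begin{proof}
Suppose that $n=n(j,j')\le4$, and take a minimal pair. Put $a=\lceil\frac12\deg\cV'\rceil$ and $b=\lfloor\frac12\deg\cV\rfloor$. By Riemann--Roch, each of the spaces of $\alpha$ and of $\beta$ has dimension at least $2$ if the corresponding degree is even, and at least $1$ if it is odd. The composite $\beta B\alpha$ is a section of a line bundle of degree $n/2-e$ on $E$, where $e$ is the number of odd degrees.

If $n>0$, we can arrange $e=1$ by a move. The line bundle then has at most one independent section, while $\alpha$ or $\beta$ varies in a space of dimension at least two. The same is true if $n=e=0$. If $n=0<e$, the line bundle has no nonzero section. In every case $\beta B\alpha=0$ has a solution with $\alpha,\beta\ne0$, which is a contradiction.
\end{proof}

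\subsection{The elliptic hypergeometric operator}

Write $U_n$ for $U(q^nt)$, with $U_{-1}$ computed from $LU=0$. The symmetry of \eqref{L} gives two reflections
\[
\iota:(t;U_0:U_1)\mapsto(1/t;\,U_0:U_{-1}),\qquad
\iota':(t;U_0:U_1)\mapsto(1/(qt);\,U_1:U_0),
\]
and $T=\iota\iota'$.

\begin{lemma}\label{lem:pair}
Under \emph{(H1)}, $\iota$ and $\iota'$ have no common invariant section, and $n(\iota,\iota')=6$. There is a minimal pair with
\begin{equation}\label{pair}
\Delta=\sum_{k=0}^5[b_k/q],\qquad \deg\cV+\deg\cV'\ \text{odd}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a generic $\kappa$, and put $t_0=d/(qu_0)$. Define
\[
\xi(z)=\frac{\theta(\kappa z^\pm)}{\theta(u_0z^\pm)},\qquad
\xi_+=\xi(dt),\qquad \xi_-=\xi\Bigl(\frac d{qt}\Bigr),\qquad
o(t)=\frac{\theta(t^2)}{t\,\theta(t_0t^\pm,\kappa t^\pm)} .
\]
These functions are elliptic, and $o(1/t)=-o(t)$. The polar divisor of $\xi_-$ is $D_1=[t_0]+[b_0/q]$. Put $D_2=[\kappa]+[1/\kappa]$.

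The functions with poles bounded by $[t_0]+D_2$ form a space of dimension three. Those invariant under $t\mapsto1/t$ form a subspace of dimension two. The anti-invariant functions with poles bounded by $[t_0]+[1/t_0]+D_2$ are the multiples of $o$. Hence there is a function $\psi$ with poles bounded by $[t_0]+D_2$ such that $\psi(t)-\psi(1/t)=o(t)$. Locally, $\psi$ can be chosen holomorphically in the parameters.

Define linear coordinates $g_0,g_1$ and $W$ on the fibres by
\[
U_0=g_0+\xi_-g_1,\qquad U_1=g_0+\xi_+g_1,\qquad
W=o\,\cA\,(U_1-U_0)+\psi U_0 .
\]
Then $g_0,g_1$ are invariant under $\iota'$. By \eqref{L}, $U_0$ and $W$ are invariant under $\iota$. They are related by
\[
\begin{pmatrix}U_0\\W\end{pmatrix}=B\begin{pmatrix}g_0\\g_1\end{pmatrix},\qquad
B=\begin{pmatrix}1&\xi_-\\ \psi&o\cA(\xi_+-\xi_-)+\psi\xi_-\end{pmatrix}.
\]
The numerator of $\xi_+-\xi_-$ is a nonzero monomial times $\theta(d^2/q,\,qt^2)$. Hence the function $\det B=o\cA(\xi_+-\xi_-)$ has divisor
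\[
\sum_{k=0}^5[b_k/q]-2D_1-D_2 .
\]

It follows that the poles of the lower right entry are bounded by $[t_0]+D_1+D_2$. For generic parameters, $\cA(t_0)=1$, and $\psi$ and $o$ have the same residue at $t_0$. So the double pole at $t_0$ cancels, and the poles are bounded by $D_1+D_2$. By continuity this bound holds for all parameters satisfying (H1).

The first row of $B$ vanishes nowhere as a pair of sections of $\cO(D_1)$. Thus $B$ has the form \eqref{B}, with $\cV'=\cO^2$, $\cV=\cO\oplus\cO(1)$ and $\cL=\cO(D_1)$. This is a pair satisfying \eqref{pair}.

A common invariant section would give line subbundles $F'\subset\cV'$ and $F\subset\cV$ such that $B$ maps $\pi'^*F'$ into $\pi^*F\otimes\cO(D_1)$. The zero divisor of this restriction is $\sum_{k\in I}[b_k/q]$ for some subset $I$. Comparing divisor classes shows that $|I|$ is even and $\prod_{k\in I}b_k\in d^2\Omega$. Since $b_0\cdots b_5=p^2q^2d^4$, this contradicts (H1). By Lemma \ref{lem:six}, the pair is minimal.
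\end{proof}

\begin{lemma}\label{lem:nocurve}
Assume \emph{(H1)} and \emph{(H2)}. Then $\nu(T)>0$, and no curve in $E\times\PP^1$ without vertical components is $T$-invariant. A map that covers the identity and commutes with $T$ is the identity.
\end{lemma}

\begin{proof}
The eight fixed points of $\iota$ and $\iota'$ on $E$ have squares in $\Omega$ and are distinct modulo $\Omega$. The half-line of a defective point carries a point of \eqref{pair}, so a defective point is congruent to some $b_k$. By (H2),
\begin{equation}\label{k3}
k(\iota)+k(\iota')\le3 .
\end{equation}
Lemma \ref{lem:count} now gives $\nu(T)>0$.

Let $Z$ be a reduced invariant curve. Replacing it by $Z\cup\iota Z$, we may assume it is invariant under $\iota$ and $\iota'$. The branch locus of its normalization $\widetilde Z\to E$ is finite and $q$-invariant, hence empty. So $Z$ determines $\deg(Z/E)$ ends of each tree. For almost all $s$ these ends leave the standard vertex along distinct edges. Transporting by powers of $T$, we see that for every $s$ they leave $m_s^+$, and also $m_s^-$, along distinct edges.

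Degree one is excluded by Lemma \ref{lem:pair}. If the degree is at least three, only one vertex has the property just stated. Then $m^+=m^-$, contradicting $\nu(T)>0$.

Let the degree be two. Suppose that $\iota$ or $\iota'$ fixes $s$ and exchanges the two ends over $s$. Then it cannot fix $m_s^+$ together with all its neighbours, so $s$ is defective. If $\widetilde Z$ is connected, it has genus one, and each reflection has at most four fixed points on it. Each reflection therefore exchanges the ends over at least two of its fixed points on $E$. If $\widetilde Z$ is disconnected, one reflection exchanges the components, and so exchanges the ends over all four of its fixed points. Both cases contradict \eqref{k3}.

Finally, the fixed curve of a nontrivial element of $PGL_2(K)$ commuting with $T$ would be $T$-invariant.
\end{proof}

\subsection{Necessity}

Suppose that $L$ factorizes with step $\eta$. By Lemmas \ref{lem:root} and \ref{lem:nocurve}, $T=R^h$ for a map $R$ covering $t\mapsto\eta t$. The map $\iota R\iota R$ covers the identity and commutes with $T$, so it is the identity. Hence every $j_n=\iota R^n$ is a reflection, with $j_0=\iota$ and $j_h=\iota'$.

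The vertices $m_s^\pm$ are the same for all positive powers of $R$, and $R$ preserves both families. Since $R^{-1}j_nR=j_{n+2}$, we have $k(j_{n+2})=k(j_n)$. Lemma \ref{lem:count} gives
\begin{equation}\label{nn}
n(\iota,j_n)=\tfrac n2\,\nu(R)+k(\iota)+k(j_n)\qquad(n\ge1).
\end{equation}

Suppose that $h\ge3$. Since $n(\iota,j_h)=6$ and $\nu(R)>0$, we get
\[
n(\iota,j_{h-2})=6-\nu(R)<6 .
\]
By Lemma \ref{lem:six}, some section is invariant under $R^{h-2}$. Its orbit under $R$ is finite, and so forms a $T$-invariant curve. This contradicts Lemma \ref{lem:nocurve}. Hence $h=2$.

Put $\sigma=j_1$. It covers $t\mapsto1/(\eta t)$ and satisfies $\sigma\iota\sigma=\iota'$. By \eqref{nn}, $6=\nu(R)+2k(\iota)$. By Lemma \ref{lem:count}(a), there are an $\iota$-rational model $m$ and a $\sigma$-invariant model $\mu$ such that $\Delta(m,\mu)=[y_1]+[y_2]+[y_3]$ has degree three.

The model $\sigma m$ is $\iota'$-rational. The triangle inequality gives
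\begin{equation}\label{sym}
\Delta(m,\sigma m)\le\sum_{i=1}^3\bigl([y_i]+[\sigma y_i]\bigr).
\end{equation}
The left side has degree at least six. So equality holds, and $(m,\sigma m)$ is a minimal pair. Its two bundles have the same degree.

By Lemma \ref{lem:count}(b), this pair is obtained from \eqref{pair} by moves. The number of moves is odd, since each changes the parity of $\deg\cV+\deg\cV'$. Each move inverts one point of $\Delta$ modulo $\Omega$. So the six points in \eqref{sym} are congruent to $b_k^{\epsilon_k}$, with $\epsilon_0\cdots\epsilon_5=-1$. Since $y_i\cdot\sigma y_i=\eta^{-1}\in\eta\Omega$, we obtain \eqref{crit}.

\subsection{Sufficiency}

Assume that $\eta^2=q$ and that \eqref{crit} holds. Let $\sigma$ denote the automorphism $t\mapsto1/(\eta t)$ of $E$. An odd number of moves takes \eqref{pair} to a minimal pair with
\[
\Delta=\sum_{i=1}^3\bigl([y_i]+[\sigma y_i]\bigr),\qquad \deg\cV+\deg\cV'\ \text{even}.
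\]
If both degrees are odd, move $y_1$ to $\iota y_1$ and $\sigma y_1$ to $\iota'\sigma y_1=\sigma\iota y_1$. After twisting, we may therefore assume $\deg\cV=\deg\cV'=0$ and $\deg\cL=3$.

Both bundles are trivial. Indeed, suppose there is a nonzero $\alpha:\cO(1)\to\cV'$. The homomorphisms $\beta:\cV\to\cO$ form a space of dimension at least two, and $\beta B\alpha$ is a section of a line bundle of degree one. So it vanishes for some $\beta\ne0$, contradicting Lemma \ref{lem:pair}. The argument for $\cV$ is dual.

Thus $B$ is a $2\times2$ matrix with entries in the three-dimensional space $H^0(\cL)$. They satisfy a relation $\operatorname{tr}(CB)=0$ with a constant matrix $C\ne0$. No such $C$ has rank one, since it would give a common invariant section. Every pencil of $2\times2$ matrices contains a singular member, so $C$ is invertible and unique up to a scalar. After a change of basis, $\operatorname{tr}B=0$, and $B$ is an isomorphism $H^0(\cL)^*\to\mathfrak{sl}_2$.

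Let $\ell\in E$ be the product of the points in a divisor of $\cL$. Since $\cL^2\cong\cO(\Delta)$, we have $\ell^2=\eta^{-3}$. The corresponding product for $\sigma^*\cL$ is $\eta^{-3}\ell^{-1}=\ell$, so $\sigma^*\cL\cong\cL$. As $\sigma\Delta=\Delta$, we can scale this isomorphism so that $\det\sigma^*B=\det B$.

The map $\operatorname{Sym}^2H^0(\cL)\to H^0(\cL^2)$ is injective, because a smooth plane cubic lies on no conic. So $B$ and $\sigma^*B$ differ by an isometry of the quadratic space $(\mathfrak{sl}_2,\det)$. That is,
\[
\sigma^*B=\pm SBS^{-1}\qquad\text{for some }S\in GL_2(\C).
\]

Let $Y$ and $Y'$ be the projective fibre coordinates given by $\cV$ and $\cV'$. Then $\iota$ preserves $Y$, and $\iota'$ preserves $Y'$. We have $Y=B(t)Y'$, and also $Y'=B(t)Y$ because $B$ is traceless. Lift $\sigma$ to the map whose image point has $Y$-coordinate $SY'$. The $Y'$-coordinate of that point is
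\[
B(\sigma t)SY'=SB(t)Y'=SY .
\]
Hence $\sigma\iota=\iota'\sigma$ and $\sigma\iota'=\iota\sigma$. So $\sigma^2$ covers the identity and commutes with $T$, and $\sigma^2=1$ by Lemma \ref{lem:nocurve}.

The map $R=\iota\sigma$ covers $t\mapsto\eta t$ and satisfies $R^2=\iota\iota'=T$. By Lemma \ref{lem:root}, $L$ factorizes with step $\eta$. \qed

\end{document}
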